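\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Rm}{\mathcal{R}}

\begin{document}

\title{A short proof of the classification of gradient Ricci solitons with harmonic Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of J. Kim's local classification of gradient Ricci solitons with harmonic Weyl curvature, in every dimension $n\geq 4$ and with no additional hypothesis. The main step is to show that a level hypersurface of the potential function has at most two distinct principal curvatures. We do this along a single gradient line, using the second Bianchi identity and quadratic interpolation, without computing any connection coefficient. The complete steady and expanding solitons are then classified by means of Tashiro's theorem on concircular functions.
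\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold with Ricci tensor $r$ and scalar curvature $R$. If a smooth function $f$ and a constant $\lambda$ satisfy
\begin{equation}\label{grs}
\nabla df+r=\lambda g,
\end{equation}
then $(M,g,f)$ is called a gradient Ricci soliton (GRS). It is shrinking, steady or expanding according as $\lambda$ is positive, zero or negative. These spaces give self-similar solutions of the Ricci flow and appear in the study of its singularities.

Conditions on the Weyl tensor $W$ have led to several classification theorems. Complete GRS with $W=0$ are known in the shrinking case \cite{Z} and in the steady case \cite{CC1,CM}. Under the weaker condition $\delta W=0$ of harmonic Weyl curvature, complete shrinking GRS are rigid, by the work of Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} and of Munteanu and Sesum \cite{MS}. Kim determined the local structure of all GRS with $\delta W=0$, first in dimension four \cite{Ki1} and then in general \cite{Ki2}. Our purpose is to give a simpler proof of his result.

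\begin{theorem}[Kim]\label{locals}
Let $(M^n,g,f)$, $n\geq4$, be a GRS with harmonic Weyl curvature, not assumed complete. There is an open dense set $\mathfrak M\subset M$, each point of which has a neighborhood on which $(g,f)$ takes one of the following forms.

\smallskip
{\rm (i)} The metric $g$ is Einstein and $f$ is constant.

\smallskip
{\rm (ii)} The metric $g$ is a Riemannian product $(N_1^k,g_1)\times(N_2^{n-k},g_2)$, where $2\leq k\leq n-2$, $r_{g_1}=0$, $r_{g_2}=\lambda g_2$ and $\lambda\neq0$. The function $f$ comes from a function $\hat f$ on $N_1$, and $(N_1,g_1,\hat f)$ is a GRS. Up to an additive constant $f=\lambda s^2/2$, where $ds=df/|df|$.

\smallskip
{\rm (iii)} $g=ds^2+h(s)^2\tilde g$, where $\tilde g$ is an $(n-1)$-dimensional Einstein metric, and $f=f(s)$ is not constant.

\smallskip
{\rm (iv)} $n\neq5$, $\lambda=0$ and, with an $(n-2)$-dimensional Ricci flat metric $\tilde g$,
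\[
g=ds^2+s^{\frac{2(n-3)}{n-1}}dt^2+s^{\frac{4}{n-1}}\tilde g,\qquad
f=\frac{2(n-3)}{n-1}\ln s+{\rm const}.
\]
\end{theorem}

The proof shows that $\mathfrak M$ can be taken to contain every point where $\nabla f\neq0$. We also give short proofs of the two global consequences drawn in \cite{Ki2}.

\begin{theorem}[Kim]\label{steady}
A connected complete steady GRS of dimension $n\geq 4$ with harmonic Weyl curvature is Ricci flat or, up to scaling, the Bryant soliton.
\end{theorem}

\begin{theorem}[Kim]\label{expand}
A connected complete expanding GRS of dimension $n\geq4$ with harmonic Weyl curvature is one of the following:

\smallskip
{\rm (i)} an Einstein manifold with $f$ constant;

{\rm (ii)} a quotient of $\mathbb R^k\times(N^{n-k},g_2)$, where $2\leq k\leq n-2$, $r_{g_2}=\lambda g_2$, and $f=\frac\lambda2|x|^2+{\rm const}$ for $x\in\mathbb R^k$;

{\rm (iii)} $\mathbb R^n$ with a metric $ds^2+h(s)^2\tilde g$ in polar coordinates, where $h(0)=0$ and $\tilde g$ is a round metric on $\mathbb S^{n-1}$;

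{\rm (iv)} a quotient of $(\mathbb R\times N^{n-1},\,ds^2+h(s)^2\tilde g)$, where $h>0$ on $\mathbb R$ and $\tilde g$ is Einstein.
\end{theorem}

The arXiv version of \cite{Ki2} has ``finite quotient'' in (ii). Remark \ref{finite} shows that the word ``finite'' has to be dropped.

\medskip
The difficulty in Theorem \ref{locals} is to exclude three or more distinct principal curvatures on a level hypersurface of $f$. In that situation the sum of two eigendistributions is not known in advance to be integrable. Kim \cite[Sections 4--7]{Ki2} builds a special frame field, finds how each of its connection coefficients varies along the gradient lines, and compares partial fraction expansions of the resulting Ricci curvatures. Shorter arguments are available if one assumes that the metric is a multiply warped product (Li \cite{Li}) or, equivalently, that the eigendistributions are locally decomposable (Borges, Hor\'acio and dos Santos \cite{BHS1}). In \cite{BHS1} the unconditional statement is taken from Kim's theorem, and the extension to almost solitons in \cite{BHS2} refers to \cite{BHS1} for the multiply warped structure.

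Our proof needs no information on integrability at this stage. Along a gradient line the principal curvatures are $J_i'/J_i$, where the $J_i$ solve one equation $J''+\kappa J=0$. By the Bianchi identity, the intrinsic sectional curvatures of the principal planes are constant multiples of $1/(J_iJ_j)$. By the Gauss equation, the intrinsic Ricci curvature is a quadratic polynomial in the principal curvature. If there are three distinct principal curvatures, interpolating this polynomial shows that a fundamental pair of solutions of $J''+\kappa J=0$ traces a conic. Hence $\kappa$ is constant, and counting the complex zeros of the $J_i$ gives a contradiction. Neither the analyticity of $g$ nor the constancy of the individual Ricci eigenvalues on level sets is needed for this.

Several ingredients are borrowed. The identities of Section 2 are in \cite{FG,CC2,Ki1,Li,BHS1}. Solving the Riccati equation through a linear equation, and examining poles to show that $\kappa$ is constant, are ideas of \cite{Ki2}; what is new here is the route through (\ref{scale}) and (\ref{conic}), which replaces the frame computations. Formula (\ref{scale}) is an instance of the known behavior of curvature when a metric is deformed by a Codazzi tensor; compare \cite{Hi}. In Section 5 we use the quadratic equation of \cite{Li,BHS1} to shorten Kim's treatment of two principal curvatures.

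\medskip
Section 2 collects the basic identities, and Section 3 integrates them along a gradient line. Section 4 rules out three distinct principal curvatures. Section 5 treats the remaining cases and completes the proof of Theorem \ref{locals}. Section 6 contains the proofs of Theorems \ref{steady} and \ref{expand}.

\section{Preliminaries}

Throughout, $(M^n,g,f)$ is a GRS with harmonic Weyl curvature, $n\geq4$ and $m=n-1$. We write $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Rm(X,Y,Z,T)=\langle\Rm(X,Y)Z,T\rangle$, and identify symmetric tensors with endomorphisms.

The condition $\delta W=0$ means that $r-\frac{R}{2m}g$ is a Codazzi tensor \cite[Chap.~16]{Be}. Differentiating (\ref{grs}) therefore gives
\begin{equation}\label{curv}
\Rm(X,Y)\nabla f=(\nabla_Yr)X-(\nabla_Xr)Y=\frac1{2m}\big(dR(Y)X-dR(X)Y\big).
\end{equation}
The inner product of (\ref{curv}) with $\nabla f$ yields $dR\wedge df=0$.

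We work near a point $p$ with $\nabla f(p)\neq0$, and put $E_1=\nabla f/|\nabla f|$. There $dR=2m\kappa\,df$ for a smooth function $\kappa$, and (\ref{curv}) becomes
\begin{equation}\label{radial}
\Rm(X,Y)E_1=\kappa\big(\langle Y,E_1\rangle X-\langle X,E_1\rangle Y\big).
\end{equation}
In particular $r(E_1)=m\kappa E_1$, so $d|\nabla f|^2=2(\lambda-m\kappa)df$ by (\ref{grs}). Also $d\kappa\wedge df=0$, because $ddR=0$. Thus $R$, $\kappa$ and $|\nabla f|$ are locally functions of $f$. It follows that $df/|df|=ds$ for a function $s$ with $s(p)=0$. Then $E_1=\nabla s$ and $\nabla_{E_1}E_1=0$. A prime will denote $d/ds$, so that $f'=|\nabla f|>0$.

Let $A=\nabla E_1|_{E_1^\perp}$ be the shape operator of the level hypersurfaces, and set
\[
H={\rm tr}\,A,\qquad \phi=H-f'.
\]
The superscript $\Sigma$ will refer to the intrinsic geometry of a level hypersurface.

\begin{lemma}\label{basic}
Near $p$, the functions $H$ and $|A|^2$ depend only on $s$, the tensor $\langle(\nabla^\Sigma_XA)Y,Z\rangle$ is totally symmetric, and
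\begin{gather}
f''=\lambda-m\kappa,\qquad r|_{E_1^\perp}=\lambda-f'A,\label{sol}\\
(f'H)'=m\kappa'-2m\kappa f',\label{trace}\\
\nabla_{E_1}A+A^2=-\kappa,\qquad \phi'=-\lambda-|A|^2,\label{riccati}\\
r^\Sigma=\lambda-\kappa+\phi A-A^2.\label{gauss}
\end{gather}
\end{lemma}

\begin{proof}
Since $\nabla df=f''ds^2+f'A$, equation (\ref{grs}) gives (\ref{sol}). Hence $R=m\kappa+m\lambda-f'H$. This shows that $H$ depends only on $s$, and together with $R'=2m\kappa f'$ it gives (\ref{trace}).

By (\ref{radial}), $\Rm(X,E_1)E_1=\kappa X$ for $X\perp E_1$. So the first formula in (\ref{riccati}) is the Riccati equation of the level hypersurfaces. Its trace, $H'+|A|^2=-m\kappa$, gives the second formula and shows that $|A|^2$ depends only on $s$. The traced Gauss equation reads $r^\Sigma=r|_{E_1^\perp}-\kappa+HA-A^2$, which is (\ref{gauss}). Finally, $\Rm(X,Y)E_1=0$ for $X,Y\perp E_1$, so the Codazzi equation gives the symmetry of $\nabla^\Sigma A$.
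\end{proof}

\section{The level hypersurfaces along a gradient line}

Let $\gamma(s)$ be the integral curve of $E_1$ with $\gamma(0)=p$. Take an orthonormal eigenbasis $E_2,\dots,E_n$ of $A$ at $p$, with eigenvalues $c_2,\dots,c_n$, and extend it by parallel transport along $\gamma$. Indices $i,j,k$ will run from $2$ to $n$.

Let $u,v$ be the solutions of $J''+\kappa J=0$ with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$. Then $uv'-u'v=1$. Put
\[
J_i=u+c_iv,\qquad \zeta_i=J_i'/J_i .
\]
We keep $|s|$ so small that $u$ and all the $J_i$ are positive. We have
\begin{equation}\label{zeta}
\zeta_i'=-\kappa-\zeta_i^2,\qquad \zeta_i(0)=c_i,\qquad
\zeta_i-\zeta_j=\frac{c_i-c_j}{J_iJ_j}.
\end{equation}
By uniqueness for the Riccati equation (\ref{riccati}), $AE_i=\zeta_iE_i$ along $\gamma$. Since $\nabla_{E_1}(J_iE_i)=A(J_iE_i)$, the flow of $E_1$ carries $E_i(0)$ to $J_i(s)E_i(s)$.

For $i\neq j$, let $K_{ij}(s)$ be the intrinsic sectional curvature of the level hypersurface on the plane $E_i\wedge E_j$ at $\gamma(s)$. Set $K_{ii}=0$.

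\begin{lemma}\label{scaling}
Along $\gamma$,
\begin{equation}\label{scale}
K_{ij}(s)=\frac{K_{ij}(0)}{J_i(s)J_j(s)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $i\neq j$ and $\bar K_{ij}=\Rm(E_i,E_j,E_j,E_i)$. Take the covariant derivative of (\ref{radial}) in the direction $E_j$. As $E_j\kappa=0$ and $\nabla_{E_j}E_1=\zeta_jE_j$, we get
\[
(\nabla_{E_j}\Rm)(X,Y)E_1+\zeta_j\Rm(X,Y)E_j
=\kappa\zeta_j\big(\langle Y,E_j\rangle X-\langle X,E_j\rangle Y\big).
\]
Hence $(\nabla_{E_j}\Rm)(E_i,E_j,E_1,E_i)=\zeta_j(\kappa-\bar K_{ij})$. The frame is parallel along $\gamma$, so the second Bianchi identity gives
\begin{align*}
\bar K_{ij}'&=(\nabla_{E_j}\Rm)(E_i,E_j,E_1,E_i)+(\nabla_{E_i}\Rm)(E_j,E_i,E_1,E_j)\\
&=(\zeta_i+\zeta_j)(\kappa-\bar K_{ij}).
\end{align*}
By (\ref{zeta}), $(\zeta_i\zeta_j)'=-(\zeta_i+\zeta_j)(\kappa+\zeta_i\zeta_j)$. Add the two equations and use the Gauss equation $K_{ij}=\bar K_{ij}+\zeta_i\zeta_j$. The result is $K_{ij}'=-(\zeta_i+\zeta_j)K_{ij}$, that is, $(J_iJ_jK_{ij})'=0$.
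\end{proof}

Write $\rho_i=r^\Sigma(E_i,E_i)$. Formulas (\ref{scale}) and (\ref{gauss}) give two expressions for it:
\begin{equation}\label{rho}
\rho_i=\frac1{J_i}\sum_{j}\frac{K_{ij}(0)}{J_j}=\lambda-\kappa+\phi\zeta_i-\zeta_i^2 .
\end{equation}

\section{At least three distinct principal curvatures}

\begin{lemma}\label{constant}
If the $c_i$ take at least three distinct values, then $\kappa$ is constant near $s=0$.
\end{lemma}

\begin{proof}
Call a set $I$ of three indices \emph{admissible} if the numbers $c_i$, $i\in I$, are distinct. By hypothesis, every index belongs to an admissible set.

Let $I$ be admissible. For fixed $s$, the right side of (\ref{rho}) is a quadratic polynomial in $\zeta_i$ with leading coefficient $-1$. Lagrange interpolation at the three distinct points $\zeta_i$, $i\in I$, gives
\[
\sum_{i\in I}\frac{\rho_i}{\prod_{k\in I\setminus\{i\}}(\zeta_i-\zeta_k)}=-1 .
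\]
By (\ref{zeta}), the denominator equals $\prod_{k\in I\setminus\{i\}}(c_i-c_k)$ divided by $J_i\prod_{k\in I}J_k$. Now insert the first expression for $\rho_i$ from (\ref{rho}). In terms of the linear forms $\ell_j(x,y)=x+c_jy$, for which $J_j=\ell_j(u,v)$, we obtain
\begin{equation}\label{conic}
F_I(u(s),v(s))=1,\qquad\text{where}\quad
F_I=\Big(\prod_{k\in I}\ell_k\Big)\sum_j\frac{\alpha_{I,j}}{\ell_j}
\end{equation}
and the $\alpha_{I,j}=-\sum_{i\in I}K_{ij}(0)\big/\prod_{k\in I\setminus\{i\}}(c_i-c_k)$ are constants.

The rational function $F_I$ is homogeneous of degree two, so (\ref{conic}) says that $F_I(1,v/u)=u^{-2}$. The values of $v/u$ fill an interval, since $(v/u)'=u^{-2}$. Therefore $F=F_I$ does not depend on $I$.

In lowest terms, the denominator of $F$ is a product of some of the $\ell_j$. But a given $\ell_i$ does not occur in it: choose $I$ containing $i$, and then $\ell_i$ cancels from every denominator in (\ref{conic}) in which it appears. Hence $F$ is a polynomial, and so a quadratic form.

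Let $B$ be its symmetric bilinear form and let $w=(u,v)$. Then $B(w,w)=1$ and $w''=-\kappa w$. Three successive differentiations give
\[
B(w,w')=0,\qquad B(w',w')=\kappa,\qquad \kappa'=-2\kappa B(w,w')=0 .\qedhere
\]
\end{proof}

The last step is the classical fact that a central force whose orbit is a conic centered at the origin is linear along that orbit.

\begin{prop}\label{two}
At every point where $\nabla f\neq0$, the operator $A$ has at most two distinct eigenvalues.
\end{prop}

\begin{proof}
Suppose that it has at least three at $p$. Then $\kappa$ is constant by Lemma \ref{constant}. By (\ref{sol}), $f'$ is a nonzero polynomial in $s$ of degree at most one, and by (\ref{trace}), $f'H$ is a polynomial $P(s)$. The $J_i$ now extend to entire functions of $s$, and the identity
\[
f'\sum_i\frac{J_i'}{J_i}=P
\]
persists on $\mathbb C$. At a zero of any $J_i$ the sum has a pole, because its residue there is a positive integer. So $f'$ vanishes at that point. Consequently the product $\prod_i J_i$ vanishes at no more than one point of $\mathbb C$.

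If $\kappa=0$, then $J_i=1+c_is$. Two of the $c_i$ are distinct and nonzero, and they give two distinct zeros. If $\kappa\neq0$, write $\kappa=-\omega^2$ with $\omega\in\mathbb C$. Some $c_i$ differs from both $\omega$ and $-\omega$, and then
\[
2\omega J_i=(\omega+c_i)e^{\omega s}+(\omega-c_i)e^{-\omega s}
\]
has infinitely many zeros. In both cases we have a contradiction.
\end{proof}

\section{One or two distinct principal curvatures}

We continue to work near a point $p$ with $\nabla f(p)\neq0$.

\begin{lemma}\label{warp}
Near $p$, either $g=ds^2+h(s)^2\tilde g$ with $\tilde g$ Einstein, or
\begin{equation}\label{double}
g=ds^2+h_1(s)^2\tilde g_1+h_2(s)^2\tilde g_2,
\end{equation}
where $\tilde g_1,\tilde g_2$ are Einstein metrics of dimensions $m_1,m_2\geq1$, and the principal curvatures $a=h_1'/h_1$ and $b=h_2'/h_2$ are distinct.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a small connected piece of the level hypersurface through $p$. By Lemma \ref{basic}, $H$ and $D=m|A|^2-H^2$ are constant on $\Sigma$. If $D=0$, then $A$ is a constant multiple of the identity on $\Sigma$.

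If $D\neq0$, then by Proposition \ref{two} there are exactly two eigenvalues $a<b$ at each point of $\Sigma$. By continuity their multiplicities $m_1,m_2$ are constant. Since $H=m_1a+m_2b$ and $D=m_1m_2(a-b)^2$, the eigenvalues are constant on $\Sigma$ as well. For $Y,Z$ in the $a$-eigendistribution,
\[
\langle(\nabla^\Sigma_XA)Y,Z\rangle=\langle(a-A)\nabla^\Sigma_XY,Z\rangle=0,
\]
and the same holds for $b$. Among any three eigenvectors, two have the same eigenvalue. As $\nabla^\Sigma A$ is totally symmetric, it follows that $\nabla^\Sigma A=0$. So $\Sigma$ is locally a Riemannian product along the two eigendistributions.

In both cases the numbers $c_i$, and hence the functions $J_i$, are the same for all base points in $\Sigma$. By Section 3, the flow of $E_1$ preserves the eigenspaces and stretches them by the factors $J_i(s)$. This gives the two forms of $g$. The fibers are Einstein by (\ref{gauss}).
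\end{proof}

\begin{prop}\label{twocase}
In the case {\rm(\ref{double})}, the soliton has the form {\rm(ii)} or {\rm(iv)} of Theorem {\rm\ref{locals}}.
\end{prop}

\begin{proof}
Let $\zeta$ be $a$ or $b$, and let $\rho=\lambda-\kappa+\phi\zeta-\zeta^2$ be the corresponding eigenvalue of $r^\Sigma$. By (\ref{double}), $\rho$ is a constant multiple of $h_1^{-2}$ or $h_2^{-2}$ respectively, so $\rho'+2\zeta\rho=0$. Using $\zeta'=-\kappa-\zeta^2$ and $\phi'=-\lambda-|A|^2$, this equation becomes
\[
\phi\,\zeta^2+(\lambda-|A|^2)\,\zeta-(\kappa'+\phi\kappa)=0 .
\]
It holds for the two distinct values $a$ and $b$, so the left side is the polynomial $\phi(\zeta-a)(\zeta-b)$. With $\sigma=a+b$ we get
\begin{equation}\label{vieta}
\phi\sigma=|A|^2-\lambda,\qquad \phi\,ab=-\kappa'-\phi\kappa .
\end{equation}
Since $H\sigma-|A|^2=m\,ab$, the first equation is equivalent to
\begin{equation}\label{fprime}
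f'\sigma=m\,ab+\lambda .
\end{equation}
Differentiating (\ref{fprime}) gives
\[
(\lambda-m\kappa)\sigma-f'(2\kappa+a^2+b^2)=-m\sigma(\kappa+ab).
\]
By (\ref{fprime}) again, this says that $f'\sigma^2=f'(2\kappa+a^2+b^2)$. As $f'>0$, we conclude that
\begin{equation}\label{kab}
\kappa=ab,\qquad\text{and so}\qquad a'=-\sigma a,\quad b'=-\sigma b,\quad \sigma'=-\sigma^2 .
\end{equation}
In particular each of $a,b$ vanishes either everywhere or nowhere. From now on we allow ourselves to translate $s$ and to interchange $a$ and $b$.

\smallskip
\emph{Case 1: $b=0$.} Then $\kappa=0$, $a\neq0$ and $a'=-a^2$, so we may take $a=1/s$. By (\ref{fprime}), $f'=\lambda s$. Hence $\lambda\neq0$ and $f=\lambda s^2/2+{\rm const}$. As $h_2$ is constant, $g$ is the product of $g_1=ds^2+h_1^2\tilde g_1$ and $g_2=h_2^2\tilde g_2$. From $r(E_1)=m\kappa E_1$ and (\ref{sol}) we read off $r_{g_1}=0$ and $r_{g_2}=\lambda g_2$. The last equation forces $m_2\geq2$, so $k=m_1+1$ satisfies $2\leq k\leq n-2$. Equation (\ref{grs}) restricts to the first factor, on which $f$ is defined. This is (ii).

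\smallskip
\emph{Case 2: $ab\neq0$.} By (\ref{kab}), $\kappa'=-2\sigma ab$, so the second equation of (\ref{vieta}) gives $\phi=\sigma$. Then $\sigma^2=|A|^2-\lambda$ by (\ref{vieta}), while $\sigma^2=-\phi'=|A|^2+\lambda$ by (\ref{kab}) and (\ref{riccati}). Thus $\lambda=0$ and $\sigma^2=|A|^2>0$, that is,
\[
(m_1-1)a^2+(m_2-1)b^2=2ab .
\]
Since $2ab<a^2+b^2$, one of the multiplicities is $1$, say $m_1=1$ and $m_2=n-2$. Then $2a=(n-3)b$, and $n\neq5$ because $a\neq b$. As $\sigma\neq0$ and $\sigma'=-\sigma^2$, we may take $\sigma=1/s$. Therefore
\[
a=\frac{n-3}{(n-1)s},\qquad b=\frac{2}{(n-1)s},\qquad f'=H-\sigma=\frac{2(n-3)}{(n-1)s},
\]
and $s>0$ since $f'>0$. Finally, the eigenvalue of $r^\Sigma$ on the second fiber is $-ab+\sigma b-b^2=0$, so $\tilde g_2$ is Ricci flat. Integrating, and absorbing constants into the fiber metrics, we get (iv).
\end{proof}

\noindent{\bf Proof of Theorem \ref{locals}.}
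Let $\mathfrak M$ be the union of $\{\nabla f\neq0\}$ and the interior of $\{\nabla f=0\}$. This set is open and dense. Near a point of the second part, $f$ is constant and $r=\lambda g$, which is (i). Near a point of the first part, Lemma \ref{warp} and Proposition \ref{twocase} give (ii), (iii) or (iv). \qed

\section{Complete steady and expanding solitons}

In this section we quote the following results. None of them was used for Theorem \ref{locals}.

\smallskip
(a) The metric and the potential of a GRS are real analytic in harmonic coordinates \cite{Iv}. A compact GRS with $\lambda\leq0$ has constant potential \cite[Chap.~1]{Chow}.

\smallskip
(b) A local parallel section of a real analytic connection on a vector bundle over a connected, simply connected manifold extends to a global parallel section. This holds because the local and the restricted holonomy groups of an analytic connection agree \cite[Chap.~II, \S10]{KN}.

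\smallskip
(c) (Tashiro \cite{Ta}; see also \cite{Ku}.) Let $\psi$ be a nonconstant function on a connected complete manifold of dimension $n\geq2$, with $\nabla d\psi=\mu g$ for some function $\mu$. Then $\psi$ has at most two critical points, and away from them $g=ds^2+h(s)^2\tilde g$ and $\psi=\psi(s)$. If there is no critical point, the manifold is $\mathbb R\times N$. If there is one, it is $\mathbb R^n$, with $s$ the distance from that point and $\tilde g$ round. If there are two, it is a sphere. If $\mu$ is a nonzero constant, the manifold is Euclidean space and $\psi=\frac\mu2|x|^2+{\rm const}$.

\smallskip
(d) A complete locally conformally flat steady GRS of dimension $n\geq4$ is flat or, up to scaling, the Bryant soliton \cite{CC1,CM}. The latter has positive sectional curvature \cite[Chap.~1]{Chow}.

\medskip
\noindent{\bf Proof of Theorems \ref{steady} and \ref{expand}.}
If $f$ is constant, then $g$ is Einstein and there is nothing to prove. Otherwise we pass to the universal cover $\hat M$, which is noncompact by (a). We apply Theorem \ref{locals} near one point where $\nabla f\neq0$.

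Type (iv) cannot occur. Indeed, extend a gradient line to a geodesic $\gamma:\mathbb R\to\hat M$. The identity $s\,(f\circ\gamma)'(s)=2(n-3)/(n-1)$ would hold on an interval, and hence by analyticity at $s=0$, which is absurd.

In type (ii) we have $\lambda\neq0$, and $\nabla r=0$ on an open set, hence everywhere. By de Rham's theorem $\hat M=N_1^k\times N_2^{n-k}$ with $r_{g_1}=0$ and $r_{g_2}=\lambda g_2$. By analyticity $f$ is a function on $N_1$, where $\nabla df=\lambda g_1$. Now (c) gives Theorem \ref{expand}(ii).

In type (iii), the local vector field $V=h\,\partial_s$ satisfies $\nabla_XV=\mu X$ with $\mu=h'$. Tracing $\Rm(X,Y)V=d\mu(X)Y-d\mu(Y)X$ gives $d\mu=-r(V,\cdot)/m$. So $(V,\mu)$ is parallel for the analytic connection
\[
\mathcal D_X(V,\mu)=\Big(\nabla_XV-\mu X,\ d\mu(X)+\tfrac1m\,r(V,X)\Big)
\]
on $T\hat M\oplus\mathbb R$. By (b) it extends to $\hat M$. Since $\nabla V$ is symmetric, $V=\nabla\psi$ for a global function $\psi$, and $\nabla d\psi=\mu g$. By analyticity $df\wedge d\psi=0$ everywhere. Thus (c) applies, $f=f(s)$, and two cases remain.

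\smallskip
\emph{$\hat M=\mathbb R^n$, with center $o$.} A nontrivial deck transformation would make $f$ a function of the distance from a second center $o'\neq o$ as well. The differentials of the two distance functions are independent on a nonempty open set near $o'$, so $df$ would vanish there. This is impossible by analyticity. Hence $M=\hat M$, which is Theorem \ref{expand}(iii). The metric is locally conformally flat, so for $\lambda=0$ we conclude by (d).

\smallskip
\emph{$\hat M=\mathbb R\times N$.} The fiber is Einstein by (\ref{gauss}), which is Theorem \ref{expand}(iv). For $\lambda=0$ we use a device from \cite{Ki2}: replace $N$ by a complete space form with the same dimension and Einstein constant, keeping $h$ and $f$. The eigenvalues of $r$ and $\nabla df$ in the radial and fiber directions are unchanged. So the result is a complete locally conformally flat steady GRS. It contains a line $\mathbb R\times\{x\}$, and therefore cannot have positive curvature. By (d) it is flat, and hence $g$ is Ricci flat. \qed

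\begin{remark}\label{finite}
The quotient in Theorem \ref{expand}(ii) need not be finite. Let the fundamental group $\Gamma$ of a closed hyperbolic surface act on $\mathbb H^2$ as usual, and on $\mathbb R^2$ through a homomorphism $\Gamma\to SO(2)$ with infinite image. Then $(\mathbb R^2\times\mathbb H^2)/\Gamma$, with $f=-|x|^2/2$, is a complete expanding GRS with parallel Ricci tensor. Its Ricci eigenvalues have multiplicities $(2,2)$, so it is not of type (i), (iii) or (iv). The parallel bundle $\ker r$ has infinite holonomy, so no finite cover is a Riemannian product $\mathbb R^2\times N$. This is one of the flat bundles of Petersen and Wylie \cite{PW}; see \cite{GM} for other expanding solitons built from infinite holonomy.
\end{remark}

\end{document}
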